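\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[left=3.3cm, right=3.3cm, top=3.2cm, bottom=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hm}{{\mathcal H}}
\newcommand{\jac}{{\mathbf J}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title[Uniqueness of canonical parametrizations]{Uniqueness of canonical parametrizations of metric surfaces}
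\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every compact orientable metric surface of finite area, with or without boundary, has a monotone parametrization of least energy. We prove that it is unique up to conformal diffeomorphisms if and only if the surface is reciprocal. On any other surface there are continuum many minimizers, no two of which differ by a quasiconformal homeomorphism. As a consequence, we determine all surfaces of finite area for which the conclusion of the canonical quasisymmetric uniformization theorem of Fitzi and Meier holds. The proof inserts thin strips into the surface along nested families of rectifiable curves.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}
\subsection{Introduction}

The classical uniformization theorem has two halves: a Riemannian surface has a conformal parametrization by a surface of constant curvature, and any two such parametrizations differ by a conformal map. The first half has been extended to all metric surfaces of finite area. In this paper we determine how far the second half extends.

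By a \emph{smooth surface} we mean a compact, connected, orientable smooth $2$-manifold $M$, possibly with boundary. A metric space $X$ homeomorphic to $M$ is a \emph{metric surface}, and it has \emph{finite area} if its Hausdorff $2$-measure $\hm^2(X)$ is finite. Let $\Lambda(M,X)$ consist of those uniform limits of homeomorphisms $M\to X$ which lie in the Sobolev space $N^{1,2}(M,X)$. A \emph{pair} $(u,g)$ is a map $u\in\Lambda(M,X)$ together with a smooth Riemannian metric $g$ on $M$. It is \emph{energy minimizing} if its Reshetnyak energy $E_+^2(u,g)$ is least among all pairs. Two pairs $(u,g)$ and $(v,h)$ are \emph{conformally} (\emph{quasiconformally}) \emph{equivalent} if $u=v\circ\varphi$ for a conformal diffeomorphism (quasiconformal homeomorphism) $\varphi\colon(M,g)\to(M,h)$. We allow $\varphi$ to reverse orientation.

Bonk and Kleiner \cite{BK02} showed that Ahlfors $2$-regular, linearly locally connected (LLC) spheres have quasisymmetric parametrizations. Lytchak and Wenger \cite{LW20} made the parametrization canonical by minimizing energy, and Fitzi and Meier \cite[Theorem~1.1]{FM22} did so for every $M$: if $X$ is Ahlfors $2$-regular and LLC, then an energy minimizing pair $(u,g)$ exists, it is unique up to conformal equivalence, and $u$ is quasisymmetric.

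Existence is now known under much weaker hypotheses. Ntalampekos and Romney \cite{NR22}, after \cite{MW21,NR21}, constructed weakly quasiconformal parametrizations of all surfaces of locally finite area. Meier, Vikman and Wenger \cite[Theorem~1.2]{MVW25} obtained energy minimizing pairs when $X$ is locally geodesic, of finite area and with rectifiable boundary; see also \cite{Mei24}. Uniqueness is known in the presence of Rajala's condition \cite{Raj17}. A surface is \emph{reciprocal} if
\begin{equation}\label{eq:reciprocal}
\sup_Q\ \Mod(Q)\cdot\Mod(Q^*)<\infty,
\end{equation}
where $Q$ runs over its topological quadrilaterals and the two factors are the moduli of the curves joining the two pairs of opposite sides. (This is equivalent to the original definition by \cite[Theorem~1.8]{NR22}.) Ikonen \cite{Iko22} showed that reciprocal surfaces without boundary have isothermal parametrizations, unique up to conformal maps. On the other hand, \cite[Proposition~1.5]{NR21} gives a metric plane with weakly quasiconformal parametrizations by both the disc and the plane. To our knowledge, no general necessary condition for uniqueness was known. Our main result is the following dichotomy.

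\begin{thm}\label{thm:main}
Let $X$ be a metric space of finite area homeomorphic to a smooth surface $M$. Then an energy minimizing pair exists. Moreover:
\begin{enumerate}
\item If $X$ is reciprocal, then all energy minimizing pairs $(u,g)$ are conformally equivalent, and $u$ is a quasiconformal homeomorphism.
\item If $X$ is not reciprocal, then there are continuum many energy minimizing pairs, no two of which are quasiconformally equivalent.
\end{enumerate}
\end{thm}

The space need not be geodesic, and its boundary may have infinite length or even positive area. Existence and part (i) follow largely from known tools. The main contribution is part (ii). It also settles the uniqueness question for the parametrizations of \cite{NR22} on these surfaces.

\begin{cor}\label{cor:wqc}
A metric surface of finite area is reciprocal if and only if any two of its weakly quasiconformal parametrizations are quasiconformally equivalent.
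\end{cor}

This is an analogue for metric surfaces of a theorem of Ahlfors and Beurling \cite{AB50}, by which a compact planar set is negligible for extremal distances exactly when all conformal embeddings of its complement are M\"obius maps. Ikonen and Romney \cite{IR22} related such sets to the reciprocity of conformally weighted planes; see also \cite{Nta24}.

Theorem~\ref{thm:main} allows us to replace the hypotheses of \cite[Theorem~1.1]{FM22} by conditions which, for surfaces of finite area, are necessary and sufficient.

\begin{thm}\label{thm:qs}
For $X$ and $M$ as in Theorem~\ref{thm:main}, the following are equivalent.
\begin{enumerate}
\item For every energy minimizing pair $(u,g)$, the map $u$ is a quasisymmetric homeomorphism.
\item $X$ is reciprocal and quasisymmetrically equivalent to $M$.
\item $X$ is doubling and LLC, and there is $C>0$ such that
\begin{equation}\label{eq:annuli}
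\Mod\Gamma\big(\overline B(x,r),X\setminus B(x,2r)\big)\le C\qquad\text{for all }x\in X,\ r>0.
\end{equation}
\end{enumerate}
In this case the energy minimizing pair is unique up to conformal equivalence.
\end{thm}

An Ahlfors $2$-regular space is doubling, and the test function $r^{-1}\chi_{B(x,2r)}$ gives \eqref{eq:annuli}. So Theorem~\ref{thm:qs} contains the theorem of Fitzi and Meier. For spheres, conditions (ii) and (iii) were studied by Ntalampekos \cite{Nta25}, and the passage from modulus bounds to quasisymmetry goes back to Heinonen and Koskela \cite{HK98}. The new point is that (i) forces the other two conditions.

\subsection{Elements of proof}
To prove Theorem~\ref{thm:main}(ii) we have to produce many minimizers on a surface about which we know only that \eqref{eq:reciprocal} fails. We show that the modulus of a quadrilateral $Q\subset X$ is always detected by \emph{some} minimizer. Below, $\capa(u,g;Q)$ is the capacity of $u^{-1}(Q)$ between the preimages of two opposite sides, see Definition~\ref{def:cap}. When $u$ is a homeomorphism, it equals the modulus of the quadrilateral $u^{-1}(Q)$.

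\begin{prop}\label{prop:realize}
Let $X$ be a metric surface of finite area and let $Q_1,Q_2,\dots$ be a finite or infinite sequence of pairwise disjoint quadrilaterals in $X$. Then there is an energy minimizing pair $(u,g)$ such that
$$\capa(u,g;Q_k)\ge\tfrac1{80}\Mod(Q_k)\qquad\text{for every }k.$$
\end{prop}

In a Riemannian surface the two moduli of a quadrilateral have product $1$. If the product in \eqref{eq:reciprocal} is large, one homeomorphism therefore cannot serve for both $Q$ and $Q^*$. Independent choices on infinitely many quadrilaterals then give continuum many minimizers.

To prove the proposition, we replace the curves crossing $Q_k$ by a well distributed finite family and rearrange it into a nested one. We then open $X$ along each curve and insert a thin strip. The widths are chosen so that the strips together have modulus comparable to $\Mod(Q_k)$, while their area is dominated by that of $X$ above a small scale. We uniformize the new surface by \cite{NR22}, project back to $X$ and let the scale tend to zero. Uniformizing an enlarged surface and projecting back is also used in \cite{MVW25}, where a single collar is attached along a rectifiable boundary.

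Section~\ref{sec:prelim} collects definitions and known results. The strips are inserted in Section~\ref{sec:strips}, and Section~\ref{sec:compact} provides the compactness needed for the limit. The results stated above are proved in Section~\ref{sec:proof}. The appendix shows that all maps in $\Lambda(M,X)$ have the same area.

\section{Preliminaries}\label{sec:prelim}

From now on, $(X,d)$ is a metric surface of finite area homeomorphic to the smooth surface $M$.

\subsection{Basic definitions and notations}
We write $B(x,r)$ and $\overline B(x,r)$ for open and closed balls, $A^\delta$ for the closed $\delta$-neighbourhood of a set $A$, and $D$ for the open unit disc in $\C$. A space is \emph{doubling} if each ball can be covered by a bounded number of balls of half the radius. It is \emph{LLC} if there is $\lambda\ge1$ such that two points inside a ball $B(x,r)$ always lie in a continuum inside $B(x,\lambda r)$, and two points outside $B(x,r)$ always lie in a continuum outside $B(x,r/\lambda)$. A homeomorphism $f$ is \emph{quasisymmetric} if, for some homeomorphism $\eta$ of $[0,\infty)$, the inequality $d(a,b)\le t\,d(a,c)$ implies $d(f(a),f(b))\le\eta(t)\,d(f(a),f(c))$.

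The \emph{modulus} $\Mod\Gamma$ of a family of curves is the infimum of $\int\rho^2\,d\hm^2$ over all Borel functions $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for every rectifiable $\gamma\in\Gamma$. Such $\rho$ are \emph{admissible}. The family of curves joining $E$ to $F$ is denoted by $\Gamma(E,F)$. A homeomorphism is \emph{$K$-quasiconformal} if it changes every modulus by a factor between $1/K$ and $K$.

A \emph{quadrilateral} $Q$ is an embedded closed disc whose boundary is divided into four consecutive closed arcs $\zeta_j=\zeta_j(Q)$, $j=1,\dots,4$. It may meet $\partial X$. We let $\Mod(Q)$ be the modulus of the curves in $Q$ joining $\zeta_1$ to $\zeta_3$, which is finite. Shifting the labels by one gives the quadrilateral $Q^*$.

We use three classical facts on Riemannian surfaces, which extend to surfaces with boundary by reflection. Every quadrilateral satisfies $\Mod(Q)\Mod(Q^*)=1$. A homeomorphism $f$ between two such surfaces with $\Mod\Gamma\le K\Mod(f\circ\Gamma)$ for all $\Gamma$ is $K$-quasiconformal. Finally, $(M,g)$ has the \emph{Loewner property}: for disjoint non-degenerate continua $E,F$, the number $\Mod\Gamma(E,F)$ has a positive lower bound depending only on an upper bound for $\dist(E,F)/\min\{\diam E,\diam F\}$. See \cite{LV73,Hei01}.

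A continuous map is \emph{monotone} if its fibres are connected. Under a monotone surjection between compact spaces, connected sets have connected preimages. By Youngs' theorem \cite{You48} (see also \cite[Section~6]{NR22}), the monotone surjections $M\to X$ are exactly the uniform limits of homeomorphisms. In particular, they map $\partial M$ onto $\partial X$ and are homotopic to homeomorphisms.

\subsection{Sobolev maps, energy and area}
Our reference is \cite{HKST15}. A Borel function $\rho\ge 0$ is an \emph{upper gradient} of $u\colon(M,g)\to X$ if $d(u(a),u(b))\le\int_\gamma\rho\,ds$ for all $a,b$ and all rectifiable curves $\gamma$ from $a$ to $b$. A continuous map $u$ lies in $N^{1,2}(M,X)$ if it has an upper gradient in $L^2$. The $L^2$-closure of the set of these upper gradients has a least element $\rho_u$, and the \emph{Reshetnyak energy} is
$$E^2_+(u,g):=\int_M\rho_u^2\,d\hm^2_g.$$
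The measure $\rho_u^2\,d\hm_g^2$ is conformally invariant. A uniform limit of maps of bounded energy is again Sobolev, and the energy on each open set is lower semicontinuous under such limits.

Every $g$ is conformal to a metric of constant curvature with geodesic boundary. If $\partial M\neq\emptyset$, we use this metric to form the closed double $M^*$, and we put
$$X^*:=\{(x,s)\in X\times\R:|s|=\dist(x,\partial X)\}$$
with the maximum metric. Each half of $X^*$ is isometric to $X$. A map $u\in\Lambda(M,X)$ doubles to $u^*\in\Lambda(M^*,X^*)$, which has twice the energy, since the even extension of an upper gradient of $u$ is an upper gradient of $u^*$. If $\partial M=\emptyset$, then $M^*,X^*,u^*$ stand for $M,X,u$.

For a norm $s$ on a Euclidean plane, let $\jac_\hm(s)$ be $\pi$ divided by the area of its unit ball. Let $\jac(s)$ be $\pi$ divided by the area of its \emph{John ellipse}, the largest ellipse in the unit ball. For degenerate seminorms both are zero. The unit ball lies in the John ellipse dilated by $\sqrt2$, and $\frac\pi4\jac\le\jac_\hm\le\jac$, see \cite{LW17b}.

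The following facts are from \cite{Kir94} and \cite[Section~4]{LW17a}. A map $u\in N^{1,2}(M,X)$ has at almost every $z$ an approximate metric derivative $\md u_z$. This is a seminorm on $T_zM$ whose maximum on unit vectors is $\rho_u(z)$. Up to a null set, $M$ is a countable disjoint union of compact sets, each in a chart, of two kinds. On the first kind $u$ is biLipschitz and $\md u$ is a norm. On the second $u$ is Lipschitz and $\md u$ is degenerate. We call their respective unions $R_u$ and $Z_u$. For Borel sets $A\subset R_u\cup Z_u$ we have the area formula
\begin{equation}\label{eq:areaformula}
\int_A\jac_\hm(\md u)\,d\hm_g^2=\int_X\#(A\cap u^{-1}(x))\,d\hm^2(x).
\end{equation}

The quantity $\Area(u):=\int_M\jac(\md u)\,d\hm_g^2$ does not depend on $g$. The unit ball of $\md u_z$ contains the disc of radius $1/\rho_u(z)$, so
\begin{equation}\label{eq:areaenergy}
\Area(u)\le E_+^2(u,g).
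\end{equation}
Equality holds exactly if $(u,g)$ is \emph{isotropic}, meaning that at almost every point $\md u$ is zero or is a norm with round John ellipse \cite{LW17b}.

\begin{lem}\label{lem:area}
If $u\in\Lambda(M,X)$, then $u^{-1}(u(z))=\{z\}$ for almost every $z\in R_u$. Moreover, $\Area(u)=\Area(v)$ for all $u,v\in\Lambda(M,X)$.
\end{lem}

For the uniformization maps of surfaces without boundary, Meier and Rajala \cite[Theorem~1.10]{MR26} proved that $u(R_u)$ is independent of $u$ up to null sets. We need this for all of $\Lambda(M,X)$. The proof is in the appendix.

\subsection{Weakly quasiconformal maps and capacity}
A monotone surjection $u\colon(M,g)\to X$ is a \emph{weakly $K$-quasiconformal parametrization}, $K\geq 1$, if $\Mod\Gamma\le K\Mod(u\circ\Gamma)$ for all curve families $\Gamma$ in $M$. By \cite[Theorem~7.1]{NR21}, which extends \cite{Wil12}, this holds if and only if $u\in N^{1,2}(M,X)$ and
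\begin{equation}\label{eq:wqc}
\int_{u^{-1}(B)}\rho_u^2\,d\hm_g^2\le K\,\hm^2(B)\qquad\text{for all Borel sets }B\subset X.
\end{equation}
We rely on the following results of Ntalampekos and Romney, the second of which extends \cite{Raj17,Iko22}.

\begin{thm}[{\cite[Theorems~1.3, 1.6 and 1.8]{NR22}}]\label{thm:NR}
Let $X$ be a metric surface of finite area homeomorphic to $M$.
\begin{enumerate}
\item For some $g$ there is a weakly $\frac4\pi$-quasiconformal parametrization $(M,g)\to X$.
\item A connected open set $W\subset X$ is reciprocal if and only if it is covered by reciprocal open subsets, and if and only if it is a quasiconformal image of a Riemannian $2$-manifold, possibly with boundary.
\item If $X$ is reciprocal, then for all $x\in X$ and $R>0$,
\begin{equation}\label{eq:points}
\lim_{r\to0}\Mod\Gamma\big(\overline B(x,r),X\setminus B(x,R)\big)=0.
\end{equation}
\end{enumerate}
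\end{thm}

The next lemma is well known, compare \cite[Theorem~3.6]{LW20} and \cite[Section~3]{MW21}.

\begin{lem}\label{lem:upgrade}
Let $u\colon(M,g)\to X$ be a weakly quasiconformal parametrization. If \eqref{eq:points} holds for all $x$ and $R$, then $u$ is a homeomorphism. If $u$ is a homeomorphism and $W\subset X$ is open, connected and reciprocal, then $u$ is quasiconformal on $u^{-1}(W)$.
\end{lem}

\begin{proof}
Suppose a fibre $E$ is non-degenerate, and let $F$ be a non-degenerate continuum disjoint from it. Then $\Gamma(E,F)$ has positive modulus, whereas its image has modulus zero by \eqref{eq:points}. This proves the first claim. For the second, let $f\colon Z\to W$ be a quasiconformal map from a Riemannian $2$-manifold. Then $f^{-1}\circ u$ satisfies a one-sided modulus inequality between Riemannian $2$-manifolds and so is quasiconformal.
\end{proof}

\begin{defn}\label{def:cap}
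For a pair $(u,g)$ and a quadrilateral $Q\subset X$, let
$$\capa(u,g;Q):=\inf\int_O|\nabla\phi|^2\,d\hm_g^2,$$
where $O\subset M$ is an open neighbourhood of $u^{-1}(Q)$ and $\phi\in W^{1,2}(O)$ is continuous, with $\phi<0$ on $u^{-1}(\zeta_1)$ and $\phi>1$ on $u^{-1}(\zeta_3)$.
\end{defn}

By mollification it suffices to use smooth $\phi$. Precomposing $u$ with a $K$-quasiconformal homeomorphism changes the capacity by a factor of at most $K$.

\begin{lem}\label{lem:cap}
If $u$ is a homeomorphism, then $\capa(u,g;Q)=\Mod(u^{-1}(Q))$.
\end{lem}

\begin{proof}
Put $P=u^{-1}(Q)$. For a smooth competitor $\phi$ the function $|\nabla\phi|$ is admissible, so the capacity is at least $\Mod(P)$. For the converse, place $P$ in a conformal chart of $M^*$. Choose Jordan domains $P_j\supset P$ whose boundaries converge uniformly to $\partial P$ as parametrized curves. By Rad\'o's theorem \cite[Theorem~2.11]{Pom92}, normalized Riemann maps $F_j\colon\overline D\to\overline{P_j}$ converge uniformly to a Riemann map $F\colon\overline D\to P$. Hence $F_j^{-1}\to F^{-1}$ uniformly on $P$. Let $\phi_0$ be the real part of the conformal map of $P$ onto a rectangle, normalized to be $0$ on $\zeta_1(P)$ and $1$ on $\zeta_3(P)$. Its Dirichlet integral is $\Mod(P)$. For $\varepsilon>0$ and large $j$, the function $(1+2\varepsilon)\phi_0\circ F\circ F_j^{-1}-\varepsilon$ is a competitor on $P_j\cap M$ with Dirichlet integral at most $(1+2\varepsilon)^2\Mod(P)$.
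\end{proof}

\section{Parametrizations of large capacity}\label{sec:strips}

This section is devoted to the following approximate form of Proposition~\ref{prop:realize}.

\begin{prop}\label{prop:strips}
Let $Q_1,\dots,Q_n\subset X$ be pairwise disjoint quadrilaterals. Let $0<m_k<\Mod(Q_k)$ and $0<2\delta<\dist(\zeta_1(Q_k),\zeta_3(Q_k))$ for all $k$. Then there is a pair $(v,g)$ with the following properties.
\begin{enumerate}
\item For every Borel set $B\subset X$,
$$\int_{v^{-1}(B)}\rho_v^2\,d\hm_g^2\le5\big(\hm^2(B^\delta)+n\delta\big).$$
\item If $\phi$ is smooth near $v^{-1}(Q_k)$, with $\phi\le0$ on $v^{-1}(Q_k\cap\zeta_1(Q_k)^\delta)$ and $\phi\ge1$ on $v^{-1}(Q_k\cap\zeta_3(Q_k)^\delta)$, then
$$\int_{v^{-1}(Q_k)}|\nabla\phi|^2\,d\hm_g^2\ge\frac{m_k}4.$$
\end{enumerate}
\end{prop}

\subsection{Finite families of nested curves}
A \emph{crossing} of a quadrilateral $Q$ is a rectifiable simple arc in $Q$ which joins $\zeta_1$ to $\zeta_3$ and meets $\zeta_1\cup\zeta_3$ only in its endpoints. The first lemma selects the crossings and the widths of the strips. It is a finite-dimensional version of the duality between modulus and measures on curves, for which see \cite{ADS15}.

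\begin{lem}\label{lem:average}
Let $0<m<\Mod(Q)$ and $\delta>0$. There are crossings $\alpha_1,\dots,\alpha_N$ of $Q$, not necessarily distinct, and a Lipschitz function $w\colon X\to(0,\infty)$ such that the measure $\nu:=\frac1N\sum_i\hm^1|_{\alpha_i}$ satisfies
\begin{equation}\label{eq:weights}
\int\frac{d\nu}{w}<\frac1m\qquad\text{and}\qquad\int_Bw\,d\nu\le\hm^2(Q\cap B^\delta)+\delta
\end{equation}
for all Borel sets $B\subset X$.
\end{lem}

\begin{proof}
Partition $Q$ into Borel sets $A_1,\dots,A_l$ of diameter at most $\delta$. Put $a_j:=\hm^2(A_j)+\delta/(2l)$ and $q(z):=\sum_jz_j^2/a_j$ for $z\in\R^l$. To a crossing $\alpha$ assign the vector $z(\alpha):=(\hm^1(\alpha\cap A_j))_j$. The image of each rectifiable curve in $Q$ from $\zeta_1$ to $\zeta_3$ contains a crossing. In particular, crossings exist.

Let $y$ minimize $q$ on the closed convex hull of the vectors $z(\alpha)$. Its entries are non-negative with sum at least $\dist(\zeta_1,\zeta_3)$, so $q(y)>0$. Minimality gives $\sum_jz_j(\alpha)y_j/a_j\ge q(y)$ for every crossing $\alpha$. Hence the function equal to $y_j/(a_jq(y))$ on $A_j$ is admissible, and
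$$m<\Mod(Q)\le\sum_j\frac{y_j^2\,\hm^2(A_j)}{a_j^2\,q(y)^2}\le\frac1{q(y)}.$$
Approximating $y$ by rational convex combinations, we find crossings $\alpha_1,\dots,\alpha_N$ such that the vector $z=(\nu(A_j))_j$ has $q(z)<1/m$.

Let $w_0=a_j/z_j$ on each $A_j$ with $z_j>0$, and $w_0=1$ elsewhere. Then $\int w_0^{-1}d\nu=q(z)$ and
$$\int_Bw_0\,d\nu\le\sum_{A_j\cap B\ne\emptyset}a_j\le\hm^2(Q\cap B^\delta)+\delta/2.$$
Any Lipschitz function $w$ with values in $[\min w_0,\max w_0]$ which is close enough to $w_0$ in $L^1(\nu)$ satisfies \eqref{eq:weights}.
\end{proof}

The crossings may intersect each other in a complicated way. The next lemma orders them without increasing their multiplicity at any point. Jordan domains in $\C$ are understood to be bounded.

\begin{lem}\label{lem:sort}
Let $U_1,\dots,U_N\subset\C$ be Jordan domains containing $0$. Then there are Jordan domains $V_1\supset\dots\supset V_N\ni0$ with $\sum_i\chi_{\partial V_i}\le\sum_i\chi_{\partial U_i}$.
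\end{lem}

\begin{proof}
By a theorem of Ker\'ekj\'art\'o, each component of the intersection of two Jordan domains in $\C$ is a Jordan domain, see \cite[Section~2]{CK94}. Given Jordan domains $U,V\ni0$, let $U\wedge V$ be the component of $U\cap V$ containing $0$. After the inversion $z\mapsto1/z$, the same theorem shows that the unbounded component of $\C\setminus(\overline U\cup\overline V)$ is the exterior of a Jordan domain $U\vee V$. This domain contains $U\cup V$ and lies in every Jordan domain containing $U\cup V$.

Both new boundaries lie in $\partial U\cup\partial V$. A point on both of them belongs to $\overline U\cap\overline V$ but not to $U\cup V$, and hence to $\partial U\cap\partial V$. Therefore
$$\chi_{\partial(U\vee V)}+\chi_{\partial(U\wedge V)}\le\chi_{\partial U}+\chi_{\partial V}.$$
Replace $(U_1,U_i)$ by $(U_1\vee U_i,U_1\wedge U_i)$, successively for $i=2,\dots,N$. Afterwards the first domain contains all the others, and this persists under further operations among the others. The lemma follows by induction.
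\end{proof}

\subsection{Insertion of strips}

\begin{proof}[Proof of Proposition~\ref{prop:strips}]
Attach a disc to each component of $\partial X$ to obtain a closed topological surface $\widehat X\supset X$. We need no metric on these discs. By the Schoenflies theorem, the $Q_k$ have pairwise disjoint open neighbourhoods $O_k\subset\widehat X$, each of which can be identified topologically with $\C$ so that
$$Q_k=\{1\le|z|\le2,\ \operatorname{Im}z\ge0\},\qquad\zeta_1=[1,2],\qquad\zeta_3=[-2,-1].$$
We carry out the same construction in each $O_k$ and mostly omit the index $k$. Distances and Hausdorff measures on subsets of $X$ always refer to $d$.

\medskip\noindent\emph{Step 1: The curves.}
Let $Q^-$ be the closed lower half of the annulus $\{1\le|z|\le2\}$. Take $\alpha_i$, $w$ and $\nu$ from Lemma~\ref{lem:average}. Join the endpoints of $\alpha_i$ by an open arc in $Q^-\setminus Q$. The resulting Jordan curve bounds a domain $U_i\ni0$. Lemma~\ref{lem:sort} yields Jordan domains $V_1\supset\dots\supset V_N\ni0$ with $\partial V_i\subset Q\cup Q^-$ and
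\begin{equation}\label{eq:sorted}
\frac1N\sum_{i=1}^N\hm^1|_{\partial V_i\cap Q}\le\nu.
\end{equation}
As $\partial V_i$ winds around $0$, it has a subarc in $Q$ from $\zeta_1$ to $\zeta_3$. This in turn has a subarc $\beta_i$ which joins $\zeta_1^\delta$ to $\zeta_3^\delta$ within
$$Q':=\{x\in Q:\dist(x,\zeta_1\cup\zeta_3)\ge\delta\}.$$

The compact sets $Q'$ and $X\cap Q^-$ are disjoint. So there is a Lipschitz function $\omega$ on $X$ with $0\le\omega\le w$, with $\omega=w$ on $Q'$ and with $\omega=0$ on $X\cap Q^-$. Let $L\geq 1$ be a Lipschitz constant for it. Extend $\omega$ to a non-negative continuous function on $\widehat X$ which vanishes on $Q^-$. Finally, choose a smooth embedding $\xi\colon[0,1]\to\R^2$ with
$$\xi(0)=0,\qquad|\xi'|=1,\qquad|\xi|\le1/L,$$
for example a piece of a tight spiral. The strips will be rolled up along $\xi$. This keeps the oscillation of $\omega$ from creating too much area.

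\medskip\noindent\emph{Step 2: The new surface.}
For $x\in O$ put
$$n^-(x):=\#\{i:x\in V_i\},\qquad n^+(x):=\#\{i:x\in\overline{V_i}\},$$
$$Y_x:=\{\omega(x)\xi(t):n^-(x)\le Nt\le n^+(x)\}\subset\R^2.$$
Note that $Y_x=\{0\}$ off the compact set $\overline{V_1}$. Put $Y_x:=\{0\}$ also for $x$ outside all $O_k$, and define the compact sets
$$\widehat Y:=\{(x,y):x\in\widehat X,\ y\in Y_x\},\qquad Y:=\widehat Y\cap(X\times\R^2).$$

We claim that $\widehat Y$ is homeomorphic to $\widehat X$. Let $\widehat Y_i$ be the set defined in the same way using only $V_1,\dots,V_i$. Over $O$, the set $\widehat Y_0$ equals $O\times\{0\}$. Because the domains are nested, $\widehat Y_{i-1}$ contains the graph of $\omega\,\xi(\frac{i-1}N)$ over $\overline{V_i}$ and has no other points over $V_i$. To obtain $\widehat Y_i$, one replaces this closed disc by the union of the graph of $\omega\,\xi(\frac iN)$ over $\overline{V_i}$ and the set
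$$S_i:=\big\{(x,\omega(x)\xi(t)):x\in\partial V_i,\ \tfrac{i-1}N\le t\le\tfrac iN\big\}.$$
Identify $\overline{V_i}$ with $\overline D$, and send the point of $S_i$ with parameters $(x,t)$ to $(1+(i-Nt)\omega(x))\,x$. This shows that the union is homeomorphic to the closed disc $\{rx:|x|=1,\ 0\le r\le1+\omega(x)\}$. It has the same boundary curve as the disc it replaces, and it meets the rest of $\widehat Y_i$ only along this curve. So $\widehat Y_i$ is homeomorphic to $\widehat Y_{i-1}$. Applying this for all $i$ and $k$ proves the claim.

Next, let $\Delta$ be one of the open discs forming $\widehat X\setminus X$. It misses $Q$, so $\omega=0$ on $\Delta\cap\partial V_i$ for all $i$. Over $\Delta$, the set $\widehat Y$ is therefore the graph of a function, given in $O$ by $\omega\,\xi(n^-/N)$. This function extends continuously to $\overline\Delta$. Indeed, at a point $x\in\overline\Delta\cap O$ with $\omega(x)=0$ it tends to $0$. If $\omega(x)>0$, choose a neighbourhood $G$ of $x$ in $\overline\Delta\cap O$ on which $\omega>0$ and such that $G\cap\Delta$ is connected. Then $G\cap\Delta$ misses every $\partial V_i$, so $n^-$ is constant on it.

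Thus $Y$ arises from $\widehat Y$ by deleting the interiors of disjoint closed discs, one for each component of $\partial X$. Hence $Y$ is homeomorphic to $X$. Give it the metric
$$d_Y\big((x,y),(x',y')\big):=\big(d(x,x')^2+|y-y'|^2\big)^{1/2}.$$
The projection $p\colon Y\to X$ is a $1$-Lipschitz monotone surjection.

\medskip\noindent\emph{Step 3: Area and energy.}
The surface $Y$ is covered by the strips $S_i':=S_i\setminus p^{-1}(Q^-\cap X)$, intersected with $Y$, and by the graph over $X$ of the function which equals $\omega\,\xi(n^-/N)$ in each $O_k$ and $0$ elsewhere. Since $L|\xi|\le1$, this function is $1$-Lipschitz on each set of a finite Borel partition of $X$. So the part of its graph over a Borel set $B$ has measure at most $2\hm^2(B)$.

The strip $S_i'$ lies over $\partial V_i\setminus Q^-$. By \eqref{eq:sorted}, this is a countable disjoint union of rectifiable open arcs in $Q$. If $\gamma$ parametrizes one of them by arc length, then the Lipschitz map $(s,t)\mapsto(\gamma(s),\omega(\gamma(s))\xi(t))$ parametrizes the part of $S_i'$ above it. Almost everywhere, its metric derivative is the Euclidean seminorm
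$$(a,b)\mapsto\Big(a^2+\big|a\,(\omega\circ\gamma)'(s)\,\xi(t)+b\,\omega(\gamma(s))\,\xi'(t)\big|^2\Big)^{1/2},$$
whose Jacobian is at most $\sqrt2\,\omega(\gamma(s))$. The area formula and \eqref{eq:sorted} give
\begin{equation}\label{eq:striparea}
\sum_{i=1}^N\int_{S_i'}f\circ p\,d\hm^2\le\sqrt2\int f\,w\,d\nu
\end{equation}
for all Borel functions $f\ge0$ on $X$. We take $f=\chi_B$, use \eqref{eq:weights} and sum over the disjoint quadrilaterals $Q_k$ to get
\begin{equation}\label{eq:areaY}
\hm^2(p^{-1}(B))\le2\hm^2(B)+\sqrt2\,\big(\hm^2(B^\delta)+n\delta\big).
\end{equation}

In particular, $Y$ has finite area. Theorem~\ref{thm:NR} provides a weakly $\frac4\pi$-quasiconformal parametrization $\tilde v\colon(M,g)\to Y$. The map $v:=p\circ\tilde v$ is a monotone Sobolev surjection, so $v\in\Lambda(M,X)$, and $\rho_v\le\rho_{\tilde v}$. Property (i) follows from \eqref{eq:wqc} and \eqref{eq:areaY}, because $\frac4\pi(2+\sqrt2)<5$.

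\medskip\noindent\emph{Step 4: The Dirichlet integral.}
Fix $k$. On the open set $Y^+:=\{(x,y)\in Y:x\in O,\ \omega(x)>0\}$, the parameter $t=\xi^{-1}(y/\omega(x))$ is a locally Lipschitz function. Two points of $Y^+$ with parameters $t,t'$ satisfy
$$\omega(x)\,|\xi(t)-\xi(t')|\le|y-y'|+d(x,x')\le\sqrt2\,d_Y\big((x,y),(x',y')\big).$$
As $\xi$ is an embedding of unit speed, the pointwise Lipschitz constant of $t$ is at most $\sqrt2/\omega(x)$. Hence $\tau:=t\circ\tilde v$ is continuous and locally Sobolev on $\tilde v^{-1}(Y^+)$, with $|\nabla\tau|\le\sqrt2\,\rho_{\tilde v}/(\omega\circ v)$.

Consider the compact sets $S:=\bigcup_i(S_i'\cap p^{-1}(\beta_i))\subset Y^+$ and $T:=\tilde v^{-1}(S)\subset v^{-1}(Q)$. Since $\omega=w$ on every $\beta_i$, we obtain from \eqref{eq:wqc}, \eqref{eq:striparea} and \eqref{eq:weights} that
\begin{equation}\label{eq:tau}
\int_T|\nabla\tau|^2\,d\hm_g^2\le\frac8\pi\int_S\frac{d\hm^2}{(w\circ p)^2}\le\frac{8\sqrt2}\pi\int\frac{d\nu}w<\frac4m.
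\end{equation}
The coarea formula for continuous Sobolev functions \cite{MSZ03}, applied after reflection near $\partial M$, states that
$$\int_0^1\int_{T\cap\tau^{-1}(t)}f\,d\hm^1\,dt=\int_Tf\,|\nabla\tau|\,d\hm_g^2$$
for Borel functions $f\ge0$. In particular, $T\cap\tau^{-1}(t)$ has finite $\hm^1$-measure for almost every $t$.

Let $\phi$ be as in (ii). For $t\in[\frac{i-1}N,\frac iN]$, the graph of $\omega\,\xi(t)$ over $\beta_i$ is an arc in $S$. By monotonicity, its preimage under $\tilde v$ is a continuum in $T\cap\tau^{-1}(t)$. This continuum meets both $\{\phi\le0\}$ and $\{\phi\ge1\}$. For almost every $t$ it has finite length, and then any two of its points are joined by a rectifiable arc inside it. Thus $\int_{T\cap\tau^{-1}(t)}|\nabla\phi|\,d\hm^1\ge1$ for almost every $t\in[0,1]$. By the coarea formula and \eqref{eq:tau},
$$1\le\Big(\int_T|\nabla\phi|\,|\nabla\tau|\,d\hm_g^2\Big)^2\le\frac4m\int_T|\nabla\phi|^2\,d\hm_g^2.$$
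This proves (ii).
\end{proof}

\section{Compactness of pairs of bounded energy}\label{sec:compact}

The argument below follows \cite[Sections~4 and 5]{FM22}. By working on the double we avoid the assumption made there that $\partial X$ is rectifiable.

\begin{prop}\label{prop:compact}
Let $(u_n,g_n)$ be a sequence of pairs of bounded energy. After passing to a subsequence and to conformally equivalent pairs, the metrics $g_n$ converge smoothly to a Riemannian metric $g$ and the maps $u_n$ converge uniformly to some $u\in\Lambda(M,X)$.
\end{prop}

\begin{proof}
We may assume that $g_n$ has curvature $-1$, $0$ or $1$, geodesic boundary, and unit area in the flat case.

Suppose first that $M$ is neither a disc nor a sphere. There is $\eta>0$ such that all loops in $X^*$ of diameter less than $\eta$ are contractible. Let $\ell_n$ be the length of a shortest closed geodesic in $(M^*,g_n)$. This geodesic is the core of an annulus conformal to $S^1\times(0,T(\ell_n))$, where $T(\ell)\to\infty$ as $\ell\to0$. This is the collar lemma in the hyperbolic case and is elementary in the flat case. Since $u_n^*$ is a homotopy equivalence, it maps each circle $S^1\times\{t\}$ to a loop of length at least $\eta$. So its energy is at least $\eta^2T(\ell_n)/(2\pi)$, and $\inf_n\ell_n>0$. By Mumford's compactness theorem, a subsequence of $(g_n)$ converges smoothly after pulling back by diffeomorphisms of $M$. See \cite{Mum71}, and \cite[Theorem~3.3]{FW21} for hyperbolic surfaces with boundary; for flat tori and cylinders the statement is elementary. We precompose $u_n$ with these diffeomorphisms and call the limit metric $g$.

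If $M$ is a sphere or a disc, we may take all $g_n$ equal to the metric $g$ of the round sphere or hemisphere. Fix distinct points $z_1,z_2,z_3\in M$ and $x_1,x_2,x_3\in X$, on the boundary in the case of the disc. After precomposition with conformal diffeomorphisms we have $u_n(z_j)=x_j$.

In all cases the maps $u_n^*$ have bounded energy on $(M^*,g)$, and it remains to show that they are equicontinuous. Let $\varepsilon>0$ be small. If $M^*$ is a sphere, take it less than half the least distance between the $x_j$. Choose $\sigma>0$ such that each Jordan curve in $X^*$ of diameter less than $\sigma$ bounds an open disc of diameter less than $\varepsilon$. The Courant--Lebesgue lemma gives an arbitrarily small $r>0$ with the following property. For all $z\in M^*$ and all $n$, there is a geodesic disc $B$ about $z$ with radius in $(r,\sqrt r)$ and $\diam u_n^*(\partial B)<\sigma$.

If $f$ is a homeomorphism close enough to $u_n^*$, then $f(\partial B)$ bounds a disc $\Delta$ of diameter less than $\varepsilon$. Suppose $f(B)\ne\Delta$. Then $X^*$ is a sphere and $f(M^*\setminus B)=\overline\Delta$. This is impossible, as $M^*\setminus B$ contains two of the points $z_j$ when $r$ is small. So $f(B)=\Delta$, and letting $f\to u_n^*$ gives $\diam u_n^*(B(z,r))\le\varepsilon$. By the Arzel\`a--Ascoli theorem, a subsequence of $(u_n)$ converges uniformly. The limit is Sobolev and a uniform limit of homeomorphisms.
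\end{proof}

\section{Proof of Main Theorems}\label{sec:proof}

\subsection{Existence of minimizers}
Straightening the John ellipses by a quasiconformal map is a standard step, compare \cite{Iko22} and \cite[Section~6]{NR22}. By Lemma~\ref{lem:area} it always produces a global minimizer.

\begin{lem}\label{lem:straighten}
If $v\colon(M,g)\to X$ is a weakly $K$-quasiconformal parametrization, then there is a $2K$-quasiconformal homeomorphism $\psi\colon(M,h)\to(M,g)$ such that $(v\circ\psi,h)$ is energy minimizing. In particular, energy minimizing pairs exist. Each of them is isotropic and weakly $\frac4\pi$-quasiconformal.
\end{lem}

\begin{proof}
For compact $A\subset R_v\cup Z_v$, formulas \eqref{eq:wqc} and \eqref{eq:areaformula} give
$$\int_A\rho_v^2\,d\hm_g^2\le K\hm^2(v(A))\le K\int_A\jac(\md v)\,d\hm_g^2.$$
So $\rho_v^2\le K\jac(\md v)$ almost everywhere, and at almost every point $\md v$ is zero or a norm. In the second case let $a\ge b$ be the semi-axes of its John ellipse. Then $\jac(\md v)=1/(ab)$ and $\rho_v\ge1/(\sqrt2\,b)$, whence $a/b\le2K$.

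Apply the measurable Riemann mapping theorem to this field of ellipses, completed by circles where $\md v=0$ and reflected across $\partial M$. We obtain a smooth metric $h$ and a $2K$-quasiconformal map $\psi\colon(M,h)\to(M,g)$ whose differential takes circles to these ellipses almost everywhere. The map $v\circ\psi$ is weakly quasiconformal, so it lies in $\Lambda(M,X)$, and it is isotropic by the chain rule. Its energy thus equals the common area of all maps in $\Lambda(M,X)$. By \eqref{eq:areaenergy}, it is energy minimizing.

Theorem~\ref{thm:NR}(i) now shows that minimizers exist and that the least energy equals the common area. Hence every minimizer $(u,g)$ is isotropic, and $\rho_u^2=\jac(\md u)\le\frac4\pi\jac_\hm(\md u)$ almost everywhere. Formula \eqref{eq:areaformula} and the first part of Lemma~\ref{lem:area} give \eqref{eq:wqc} with $K=\frac4\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
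We may assume that $m_k:=\frac12\Mod(Q_k)>0$ for all $k$. Apply Proposition~\ref{prop:strips} to the quadrilaterals $Q_k$ with $k\le n$ and to sufficiently small numbers $\delta_n\le n^{-2}$. The resulting pairs $(v_n,g_n)$ have bounded energy, and their properties (i) and (ii) are conformally invariant. By Proposition~\ref{prop:compact} we may assume that, along a subsequence, $g_n\to g$ smoothly and $v_n\to v\in\Lambda(M,X)$ uniformly.

Let $B\subset X$ be closed and $r>0$. The open set $\{z:\dist(v(z),B)<r\}$ lies in $v_n^{-1}(B^{2r})$ for large $n$. Lower semicontinuity of the energy and property (i) give
$$\int_{v^{-1}(B)}\rho_v^2\,d\hm_g^2\le5\,\hm^2(B^{3r}).$$
Letting $r\to0$, we get \eqref{eq:wqc} with $K=5$ for closed sets, and then for Borel sets by inner regularity. So $v$ is weakly $5$-quasiconformal.

Fix $k$ and let $\phi\colon O\to\R$ be a smooth competitor for $\capa(v,g;Q_k)$. By compactness and uniform convergence, for large $n$ we have $v_n^{-1}(Q_k)\subset O$ and
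$$v_n^{-1}\big(\zeta_1(Q_k)^{\delta_n}\big)\subset\{\phi<0\},\qquad v_n^{-1}\big(\zeta_3(Q_k)^{\delta_n}\big)\subset\{\phi>1\}.$$
By property (ii), the Dirichlet integral of $\phi$ over $O$ is at least $m_k/4$ with respect to $g_n$, and hence with respect to $g$. Therefore $\capa(v,g;Q_k)\ge\Mod(Q_k)/8$. Lemma~\ref{lem:straighten} turns $(v,g)$ into an energy minimizing pair and changes capacities by a factor of at most $10$.
\end{proof}

\subsection{Uniqueness and non-uniqueness}
Minimizers which are not injective can be modified directly.

\begin{lem}\label{lem:fibre}
If $(u,g)$ is energy minimizing and $u$ is not injective, then there are continuum many energy minimizing pairs, no two of which are quasiconformally equivalent.
\end{lem}

\begin{proof}
For $I\subset\N=\{1,2,\dots\}$ define a continuum $T_I\subset\C$ as follows. Start with $[-2,2]$. For each $k\in I$, attach at the point $2^{-k}$ exactly $k$ segments of length $2^{-k-3}$ pointing into the upper half-plane, together with their mirror images. The complement of $T_I$ is connected. The orders of the branch points show that $I$ is determined by the homeomorphism type of $T_I$, and also by that of its closed upper half.

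Let $E=u^{-1}(x)$ be a non-degenerate fibre, and suppose first that $x\notin\partial X$. Let $W$ be a small open disc around $x$ and put $O:=u^{-1}(W)$. By monotonicity, $O$ and $O\setminus E$ are connected. Every compact subset of $O$ lies in a disc $f^{-1}(W')\subset O$, where $W'\Subset W$ is a disc and $f$ is a homeomorphism close to $u$. So $O$ is simply connected. Its complement has interior points, so we may identify $O$ conformally with $D$.

Let $F\colon\widehat\C\setminus E\to\widehat\C\setminus T_I$ be the conformal map with $F(\infty)=\infty$ and $F'(\infty)>0$. Glue the Jordan domain $F(D\setminus E)\cup T_I$ to $M\setminus E$ by means of $F$. This replaces one disc by another, so the resulting Riemann surface $M_I$ is diffeomorphic to $M$. Give it a conformal metric $g_I$. Define $u_I:=u$ on $M\setminus E$ and $u_I:=x$ on $T_I$. This is a continuous monotone surjection.

Take an upper gradient of $u$, rescale it on $M\setminus E$ by the conformal factor between $g$ and $g_I$, and extend it by zero to $T_I$. The result is an upper gradient of $u_I$, as one sees by cutting a curve at its first and last points in $T_I$. Hence $u_I$ is Sobolev and $E_+^2(u_I,g_I)\le E_+^2(u,g)$. So all $(u_I,g_I)$ are energy minimizing, and their fibres over $x$ are pairwise non-homeomorphic.

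If $x\in\partial X$, use the fibre of $u^*$ and a disc $W\subset X^*$ which is invariant under reflection. Identify $(u^*)^{-1}(W)$ with $D$ so that the reflection becomes complex conjugation and $M$ corresponds to the upper half. Then $F$ commutes with conjugation and preserves the upper half-plane. Gluing only the closed upper halves, we obtain energy minimizing pairs whose fibres over $x$ are the closed upper halves of the sets $T_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence was shown in Lemma~\ref{lem:straighten}.

(i) Let $X$ be reciprocal and $(u,g)$ energy minimizing. By Lemma~\ref{lem:straighten}, Theorem~\ref{thm:NR}(iii) and Lemma~\ref{lem:upgrade}, the map $u$ is a quasiconformal homeomorphism.

We check that $A:=\{\rho_u=0\}$ is a null set. For almost every horizontal segment $\gamma$ in a coordinate rectangle, $u|_\gamma$ is absolutely continuous and $\hm^1(u(A\cap\gamma))=0$. By \cite[Theorem~1.1]{Wil12}, the quasiconformal map $u^{-1}$ lies in $N^{1,2}(X,M)$. So it is absolutely continuous along all rectifiable curves outside a family of modulus zero, and thus along $u(\gamma)$ for almost every $\gamma$. Hence $\hm^1(A\cap\gamma)=0$ for almost every $\gamma$, and $A$ is null.

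Let $(v,h)$ be another minimizer. Then $\varphi:=v^{-1}\circ u$ is quasiconformal, and $\md u_z=\md v_{\varphi(z)}\circ d\varphi_z$ for almost every $z$. Both metric derivatives are norms with round John ellipses, so $d\varphi_z$ is conformal. Thus $\varphi$ is $1$-quasiconformal. It is therefore a conformal diffeomorphism, smooth up to the boundary by reflection.

(ii) Let $X$ be non-reciprocal. By Lemma~\ref{lem:fibre}, we may assume that every energy minimizing map is a homeomorphism. Fix a minimizer $(u,g)$.

We claim that there is a point $b\in X$ such that $W\setminus\{b\}$ is non-reciprocal for every open neighbourhood $W$ of $b$. Otherwise, every $b$ has a disc or half-disc neighbourhood $W$ for which $W\setminus\{b\}$ is reciprocal. By Lemma~\ref{lem:upgrade}, the map $u$ is then $K$-quasiconformal on $u^{-1}(W\setminus\{b\})$ for some $K$. Every non-constant curve through $z:=u^{-1}(b)$ has, for some $j\in\N$ and all small $r$, a subcurve crossing $\overline B(z,1/j)\setminus B(z,r)$. For fixed $j$, the modulus of these subcurves tends to zero with $r$. So the non-constant curves in $W$ through $b$ have modulus zero. It follows that $\Mod(Q)\le K\Mod(u^{-1}(Q))$ for all quadrilaterals $Q\subset W$, and $W$ is reciprocal. By Theorem~\ref{thm:NR}(ii), so is $X$. This contradiction proves the claim.

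Choose inductively quadrilaterals $Q_k\subset X\setminus(\{b\}\cup Q_1\cup\dots\cup Q_{k-1})$ with
$$\Mod(Q_k)\cdot\Mod(Q_k^*)\ge k.$$
For $I\subset\N$, apply Proposition~\ref{prop:realize} to the sequence consisting of $Q_k$ for $k\in I$ and $Q_k^*$ for $k\notin I$. Call the resulting minimizer $(u_I,g_I)$. Suppose that $u_J^{-1}\circ u_I$ is $K$-quasiconformal and $k\in I\setminus J$. By Lemma~\ref{lem:cap},
$$\frac k{80^2}\le\Mod\big(u_I^{-1}(Q_k)\big)\Mod\big(u_J^{-1}(Q_k^*)\big)\le K\Mod\big(u_I^{-1}(Q_k)\big)\Mod\big(u_I^{-1}(Q_k^*)\big)=K.$$
So $I\setminus J$ is finite, and by symmetry so is $J\setminus I$. Since there are continuum many subsets of $\N$ with pairwise infinite symmetric difference, the theorem follows.
\end{proof}

Corollary~\ref{cor:wqc} is immediate from Theorem~\ref{thm:main} and Lemma~\ref{lem:straighten}.

\subsection{Quasisymmetry}

\begin{proof}[Proof of Theorem~\ref{thm:qs}]
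Assume (i). Any two minimizers differ by a quasisymmetric, hence quasiconformal, homeomorphism of $M$. Theorem~\ref{thm:main} gives (ii), and with it the uniqueness statement.

Assume (ii) and let $f\colon(M,g)\to X$ be quasisymmetric. The doubling and LLC properties are quasisymmetric invariants. Tyson \cite{Tys00} proved that a quasisymmetric map from a planar domain onto a space of finite $\hm^2$-measure is weakly quasiconformal. Applied in finitely many biLipschitz charts, this gives \eqref{eq:wqc} for $f$ on the interior of $M$. As $f$ is continuous up to the boundary, it is weakly quasiconformal on $M$. By Lemma~\ref{lem:upgrade} it is quasiconformal. Let $E$ and $F$ be the preimages of $\overline B(x,r)$ and $X\setminus B(x,2r)$, where we may assume $F\ne\emptyset$, and put $s:=\dist(E,F)$. Quasisymmetry of $f^{-1}$ bounds $\diam(E)/s$ uniformly. So the admissible function $s^{-1}\chi_{E^s}$ bounds $\Mod\Gamma(E,F)$ uniformly, and \eqref{eq:annuli} follows.

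Assume (iii). Restricting admissible functions to $j$ disjoint open dyadic shells and averaging them, we obtain
\begin{equation}\label{eq:dyadic}
\Mod\Gamma\big(\overline B(x,r),X\setminus B(x,2^jr)\big)\le C/j\qquad\text{for all }j\in\N.
\end{equation}
Let $(u,g)$ be energy minimizing. By \eqref{eq:dyadic} and Lemmas~\ref{lem:straighten} and \ref{lem:upgrade}, the map $u$ is a homeomorphism. Consider distinct points $a,b,c\in M$ with $d_g(a,b)\le d_g(a,c)$, and put $R:=d(u(a),u(b))$ and $r:=d(u(a),u(c))$. Since $M$ and $X$ are connected and doubling, it suffices by \cite[Theorem~10.19]{Hei01} to bound $R/r$.

Suppose that $R\ge2^{j+3}\lambda^2r$ for some $j\in\N$, where $\lambda$ is the LLC constant. As $X$ is compact and connected, some $y\in X$ has distance at least $\diam(X)/4$ from both $u(a)$ and $u(b)$. There are continua
$$E\subset B(u(a),2\lambda r),\qquad F\subset X\setminus B\big(u(a),R/(4\lambda)\big)$$
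with $u(a),u(c)\in E$ and $u(b),y\in F$. We have $\dist(u^{-1}(E),u^{-1}(F))\le d_g(a,b)\le\diam u^{-1}(E)$. By uniform continuity of $u$, the diameter of $u^{-1}(F)$ has a positive lower bound independent of $a,b,c$. The Loewner property and \eqref{eq:dyadic} give
$$c_0\le\Mod\Gamma\big(u^{-1}(E),u^{-1}(F)\big)\le\frac{4C}{\pi j}$$
with $c_0>0$ independent of $a,b,c$. This bounds $j$, hence $R/r$, and proves (i).
\end{proof}

\section{Appendix}

The integral $\mathcal I(u)$ below is a value of the current obtained by pushing $M$ forward under $u$, as in \cite[Section~6]{BMW23}. We show that up to sign it depends only on $X$.

\begin{proof}[Proof of Lemma~\ref{lem:area}]
After doubling, we may assume that $M$ is closed. Let $K$ be one of the compact pieces of $R_u$, viewed in a chart as a subset of $\R^2$. Extend $(u|_K)^{-1}$ to a Lipschitz map $f=(f_1,f_2)\colon X\to\R^2$. The continuous Sobolev map $f\circ u$ is the identity on $K$. So for almost every $z\in K$, the maps $y\mapsto(f(u(z+ry))-z)/r$ converge to the identity in $W^{1,2}(D,\R^2)$ as $r\to0$. Along a sequence they converge uniformly on almost every circle about $0$. Thus $z$ is surrounded by arbitrarily small circles on which $u\neq u(z)$. Since fibres are connected, $u^{-1}(u(z))=\{z\}$. After discarding a null set, we assume this for all $z\in R_u$, and likewise for $v$.

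We claim that $\hm^2(u(R_u)\setminus v(R_v))=0$. If not, some piece of $R_u$ contains a compact set $K$ of positive measure such that $A:=u(K)$ misses $v(R_v)$. Let $f$ be as above, let $\phi\colon X\to\R$ be Lipschitz, and put
$$F:=(\phi,f_1,f_2),\qquad\mathcal I(u):=\int_M(\phi\circ u)\;d(f_1\circ u)\wedge d(f_2\circ u).$$
Choose smooth maps $a_j\colon M\to\R^3$ which converge to $F\circ u$ uniformly and in $W^{1,2}$. Their winding numbers satisfy
$$\int_Ma_j^*(y_1\,dy_2\wedge dy_3)=\int_{\R^3}\wind(a_j,y)\,dy,$$
and the left-hand side tends to $\mathcal I(u)$. The functions $\wind(a_j,\cdot)$ are supported in a fixed ball. Their total variations are at most the parametrized areas of the $a_j$, so they are bounded in $L^{3/2}$ by the Sobolev inequality. They converge pointwise to $\wind(F\circ u,\cdot)$ off $F(X)$, which is a Lebesgue null set because $\hm^2(X)<\infty$. Hence they converge in $L^1$, and
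$$\mathcal I(u)=\int_{\R^3}\wind(F\circ u,y)\,dy.$$
The same holds for $v$. Both $u$ and $v$ have degree $\pm1$, so $|\mathcal I(u)|=|\mathcal I(v)|$.

Now let $\phi$ decrease to $\chi_A$. Since $u^{-1}(A)=K$, the number $|\mathcal I(u)|$ tends to the Lebesgue measure of $K$. But $\mathcal I(v)$ tends to zero, because $\md v$, and hence the differential of $f\circ v$, is degenerate almost everywhere on $v^{-1}(A)$. This contradiction proves the claim.

By symmetry, $u(R_u)$ and $v(R_v)$ agree up to null sets. So $\psi:=v^{-1}\circ u$ is a bijection between subsets of full measure of $R_u$ and $R_v$, and it is biLipschitz on each set of a countable measurable partition. Almost everywhere on $R_u$ we have $\md u_z=\md v_{\psi(z)}\circ d\psi_z$, and therefore $\jac(\md u_z)=\jac(\md v_{\psi(z)})\,|\det d\psi_z|$. The change of variables formula gives $\Area(u)=\Area(v)$.
\end{proof}

\end{document}
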